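\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\intt{\operatorname{int}}
\newcommand\cov{\operatorname{cov}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Densely $k$-separable compacta]{Densely $k$-separable compacta
have countable $\pi$-weight: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A space is densely $k$-separable if each of its dense subsets includes a
dense $\sigma$-compact set. Dow and Juh\'asz proved that a compact
Hausdorff space has this property exactly when its $\pi$-weight is
countable. We give a short, self-contained proof that needs neither
their reduction to weight at most $\mathfrak c$ nor their partition of
the space into $G_\delta$-sets. The argument is the same for every
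infinite cardinal, and shows that $\delta_k(X)=\pi(X)$ for all compact
Hausdorff spaces $X$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DowJuh}, Dow and Juh\'asz answered a question of van Mill by
proving that every densely $k$-separable compact space has a countable
$\pi$-base. Their proof has three substantial ingredients. The first is
the theorem of Juh\'asz and Shelah \cite{JuhSh} that a compact space $X$
has a dense subspace of density $\pi(X)$. The second is a reflection
argument that replaces $X$ by a quasi-open image of weight at most
$\mathfrak c$. The third is a tree construction, along an
$\omega_1$-chain of elementary submodels, of a partition into compact
$G_\delta$-sets such that each non-empty regular closed set meets
$\mathfrak c$ of them. Juh\'asz, Soukup and Szentmikl\'ossy
\cite[Section 6]{JSS} later gave an alternative to the third ingredient,
based on nowhere constant maps. That is the only earlier simplification
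we know of.

The second and third ingredients serve to build a dense subspace in
which every point is a $G_\delta$. We replace both by a single recursion
(Lemma \ref{key}). Fix in advance a dense, left-separated,
$\sigma$-compact set $P$. Then pick points outside $P$ one at a time,
and surround each with a closed $G_\delta$-set that misses $P$ and that
all later points must avoid. However many of these sets have been
chosen, they cannot cover a non-empty open set, because they all miss
$P$. Thus there is no supply of $G_\delta$-sets to prepare, and the
cardinal $\mathfrak c$ plays no role. We do not quote the first
ingredient either: Lemma \ref{lex} proves it, in the local form that we
need, by an induction on coordinates.

From \cite{DowJuh} we keep the plan of playing left-separation against
$G_\delta$-points, the passage to an open set on which the relevant
cardinal functions are constant, and the device of making a dense set
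countably compact by adding the closures of its countable subsets.
Section 2 collects the facts about dense subspaces, and Section 3
contains the recursion and the theorem. Only textbook topology is used
without proof.

All spaces are regular and Hausdorff, and finite values of cardinal
functions are rounded up to $\aleph_0$. We write $c(X)$, $d(X)$ and
$\pi(X)$ for the cellularity, density and $\pi$-weight of $X$, and
$\delta(X)$ for the supremum of $d(Y)$ over dense $Y\subset X$. The
least number of compact sets with union $X$ is $\cov_k(X)$.

\begin{definition}[\cite{DowJuh}]
The cardinal $\delta_k(X)$ is the least infinite $\tau$ such that every
dense subset of $X$ includes a dense set $E$ with $\cov_k(E)\leq\tau$.
The space $X$ is densely $k$-separable if $\delta_k(X)=\aleph_0$.
\end{definition}

Question 1 of \cite{DowJuh} asks whether $\delta_k(X)<\delta(X)$ can
hold for a regular space. Theorem \ref{main} excludes compact examples
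for every value of $\delta_k(X)$; the main theorem of \cite{DowJuh} is
the countable case. We do not settle the question for non-compact
spaces.

\section{Elementary properties of dense subspaces}

For an infinite cardinal $\mu$, a $G_\mu$-set is an intersection of at
most $\mu$ open sets, and $x$ is a $G_\mu$-point if $\{x\}$ is a
$G_\mu$-set. By regularity, each neighborhood of a point includes a
closed $G_\delta$-set containing that point. Hence each point of a
$G_\mu$-set $G$ lies in a closed $G_\mu$-set contained in $G$. A space
is left-separated if it has a well-ordering in which no point is in the
closure of the set of its predecessors. This property passes to
subspaces.

We begin with an observation from \cite{DowJuh}.

\begin{proposition}\label{easy}
Every space satisfies $c(X)\leq\delta_k(X)\leq\delta(X)\leq\pi(X)$.
\end{proposition}

\begin{proof}
The union of a maximal disjoint family of non-empty open sets is dense.
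A compact subset of the union meets only finitely many members of the
family, while a dense subset meets them all. This gives the first
inequality. The second holds because singletons are compact. For the
third, pick a point of the given dense set in each member of a
$\pi$-base.
\end{proof}

\begin{proposition}\label{thin}
Every subset $S$ of a space $X$ has a left-separated subset $P$ such
that $\cov_k(P)\leq\delta_k(X)$ and
$\intt\overline S\subset\overline P$.
\end{proposition}

\begin{proof}
Well-order $S$, and let $S'$ consist of the first points of the
non-empty relatively open subsets of $S$. Then $S'$ is left-separated
and dense in $S$. The dense set $S'\cup(X\setminus\overline S)$ includes
a dense set $E$ with $\cov_k(E)\leq\delta_k(X)$. Put
$P=E\cap\overline S$. This set is contained in $S'$, is closed in $E$,
and includes $E\cap\intt\overline S$.
\end{proof}

Part (1) of the next lemma is essentially the theorem of Gerlits and
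Juh\'asz \cite{GerJuh} that left-separated compact spaces are scattered.
The countable case of part (2) corresponds to \cite[Lemma 2.8]{DowJuh}.
One short argument gives both.

\begin{lemma}\label{left}
Let $K$ be a non-empty, countably compact, left-separated space.
\begin{enumerate}
\item $K$ has an isolated point.
\item If every point of $K$ is a $G_\mu$-point, then $|K|\leq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If either statement fails, there is a non-empty family $\mathcal F$ of
non-empty closed sets such that $F\setminus\{x\}$ includes a member of
$\mathcal F$ whenever $x\in F\in\mathcal F$. For (1), take the closures
of the non-empty open sets. For (2), take the closed sets of cardinality
greater than $\mu$, noting that $F\setminus\{x\}$ is a union of at most
$\mu$ closed sets.

Choose $F_n\in\mathcal F$ for $n\in\omega$ so that
$F_{n+1}\subset F_n\setminus\{x_n\}$, where $x_n$ is the first point of
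$F_n$ in the left-separating order. A cluster point of the sequence
$(x_n)$ belongs to every $F_{n+1}$, so it comes after every $x_n$. It is
therefore in the closure of its predecessors, a contradiction.
\end{proof}

The case $V=X$ of the following lemma is the theorem of Juh\'asz and
Shelah \cite{JuhSh} stated in the introduction. We have not compared the
argument below with their proof, and we claim no priority for it.

\begin{lemma}\label{lex}
Every compact space $X$ has dense subsets $L$ and $R$ such that
$\pi(V)\leq\max\{d(L\cap V),d(R\cap V)\}$ for all non-empty open
$V\subset X$.
\end{lemma}

\begin{proof}
Embed $X$ in a cube $[0,1]^\theta$, where $\theta$ is an ordinal. For
non-empty open $U\subset X$, let $l(U)$ and $r(U)$ be the
lexicographically least and greatest points of $\overline U$. They exist
by compactness: minimize, or maximize, one coordinate after another. Let
$L$ be the set of all $l(U)$ and $R$ the set of all $r(U)$. Both are
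dense, by regularity. For $\alpha\leq\theta$, an \emph{$\alpha$-box} is
a subset of $X$ defined by finitely many conditions of the form
$a<x(\xi)<b$ with $\xi<\alpha$ and $a,b\in\mathbb R$.

Given $V$, let $\kappa=\max\{d(L\cap V),d(R\cap V)\}$. Choose a family
$\mathcal U$ of at most $\kappa$ non-empty open sets such that both
$\{l(U):U\in\mathcal U\}$ and $\{r(U):U\in\mathcal U\}$ meet every
non-empty open subset of $V$. We may assume that $V\in\mathcal U$ and
that $\mathcal U$ is closed under non-empty finite intersections. We
prove the following by induction on $\alpha\leq\theta$.
\begin{quote}
If $U\in\mathcal U$, $B$ is an $\alpha$-box and
$\emptyset\neq U\cap B\subset V$, then $U\cap B$ includes a member of
$\mathcal U$.
\end{quote}
The case $\alpha=\theta$, $U=V$ gives $\pi(V)\leq\kappa$.

The only $0$-box is $X$, and limit stages are immediate because a box
involves finitely many coordinates. To pass from $\alpha$ to $\alpha+1$,
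consider a non-empty set
\[
W=\{x\in U\cap B: a<x(\alpha)<b\}\subset V,
\]
where $U\in\mathcal U$ and $B$ is an $\alpha$-box. Pick
$U_1\in\mathcal U$ with $l(U_1)\in W$. By the minimality of $l(U_1)$, no
point of $C=\{x\in\overline{U_1}:x(\alpha)\leq a\}$ agrees with $l(U_1)$
on all coordinates below $\alpha$. The projection of $C$ to
$[0,1]^\alpha$ is compact, so some $\alpha$-box $B_1$ contains $l(U_1)$
and misses $C$. Thus $x(\alpha)>a$ throughout $U_1\cap B_1$. Moreover,
$W_1=W\cap U_1\cap B_1$ is non-empty, since $W\cap B_1$ is a
neighborhood of $l(U_1)\in\overline{U_1}$.

Next pick $U_2\in\mathcal U$ with $r(U_2)\in W_1$. Symmetrically, there
is an $\alpha$-box $B_2$ such that $x(\alpha)<b$ throughout
$U_2\cap B_2$ and $W_1\cap U_2\cap B_2\neq\emptyset$. Now
\[
\emptyset\neq(U\cap U_1\cap U_2)\cap(B\cap B_1\cap B_2)\subset W,
\]
and the inductive hypothesis applies to this subset of $W$.
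\end{proof}

\section{On $\delta_k(X)$ for compact spaces}

The next lemma is the step that replaces both the reflection lemma and
the partition lemma \cite[Lemmas 2.7 and 3.1]{DowJuh}.

\begin{lemma}\label{key}
Let $V$ be a non-empty open subset of a countably compact space $Y$. If
$\pi(V)\leq\kappa$ and every subset of $V$ of cardinality less than
$\kappa$ is nowhere dense, then $\kappa\leq\delta_k(Y)$.
\end{lemma}

\begin{proof}
Suppose that $\tau=\delta_k(Y)<\kappa$. We first note the following.
\begin{itemize}
\item[$(*)$] If $\tau\leq\mu<\kappa$ and every point of $S\subset V$ is
a $G_\mu$-point of the subspace $S$, then $S$ is nowhere dense.
\end{itemize}
Indeed, the subset of $S$ given by Proposition \ref{thin} is a union of
at most $\tau$ left-separated compact sets, each of cardinality at most
$\mu$ by Lemma \ref{left}(2). So it has cardinality at most $\mu$ and is
nowhere dense. Its closure includes $\intt\overline S$, which must
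therefore be empty.

We contradict $(*)$ by constructing a dense subspace of $V$ in which all
points are $G_\tau$-points. By Proposition \ref{thin}, $V$ has a dense
left-separated subset $P$ with $\cov_k(P)\leq\tau$. Since $Y\setminus P$
is a $G_\tau$-set, each $x\in Y\setminus P$ lies in a closed
$G_\tau$-set $Z(x)$ that misses $P$. Let $\{U_\alpha:\alpha<\kappa\}$
list a $\pi$-base for $V$, with repetitions allowed. We recursively
choose points $x_\alpha\in U_\alpha\setminus P$ such that
\[
x_\alpha\notin\overline{\{x_\beta:\beta<\alpha\}}\cup
\bigcup_{\beta<\alpha}Z(x_\beta).
\]

At stage $\alpha<\kappa$, put $\mu=\max\{\tau,|\alpha|\}<\kappa$. The
set $\{x_\beta:\beta<\alpha\}$ is nowhere dense by hypothesis, and the
set of $G_\mu$-points of $Y$ lying in $V$ is nowhere dense by $(*)$.
Take a non-empty open $W\subset U_\alpha$ missing both. Then
$W\setminus\bigcup_{\beta<\alpha}Z(x_\beta)$ is a $G_\mu$-set, and it is
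non-empty because it includes $W\cap P$. Hence it includes a non-empty
closed $G_\mu$-set $F$ of $Y$. An isolated point of $F$ would be a
$G_\mu$-point of $Y$ in $W$, so $F$ has none. As $F$ is countably
compact, Lemma \ref{left}(1) shows that $F$ is not left-separated.
Therefore $F\not\subset P$, and any $x_\alpha\in F\setminus P$ is as
required.

The set $D=\{x_\alpha:\alpha<\kappa\}$ is dense in $V$, and for each
$\alpha<\kappa$,
\[
\{x_\alpha\}=\bigl(D\cap Z(x_\alpha)\bigr)\setminus
\overline{\{x_\beta:\beta<\alpha\}}
\]
is a $G_\tau$-set in $D$. This contradicts $(*)$ with $\mu=\tau$.
\end{proof}

It remains to combine Lemmas \ref{lex} and \ref{key}.

\begin{theorem}\label{main}
Every compact space $X$ satisfies $\delta_k(X)=\delta(X)=\pi(X)$. In
particular, $X$ is densely $k$-separable if and only if
$\pi(X)=\aleph_0$.
\end{theorem}

\begin{proof}
Let $\tau=\delta_k(X)$. By Proposition \ref{easy} we need only prove
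that $\pi(X)\leq\tau$. It suffices to find, inside each non-empty open
set, a non-empty open $V$ with $\pi(V)\leq\tau$. For then a maximal
disjoint family of such sets has dense union and at most
$c(X)\leq\tau$ members, and their $\pi$-bases together form a $\pi$-base
for $X$.

Let $L$ and $R$ be as in Lemma \ref{lex}. Density does not increase on
passing to an open subspace. So, by shrinking the given open set twice,
we obtain a non-empty open $V$ such that $d(L\cap W)=d(L\cap V)$ and
$d(R\cap W)=d(R\cap V)$ for all non-empty open $W\subset V$. By symmetry
assume that $\kappa=d(L\cap V)\geq d(R\cap V)$, so that
$\pi(V)\leq\kappa$. We show that $\kappa\leq\tau$, and for this we may
assume that $\kappa$ is uncountable.

Let $Y$ be the union of the closures of the countable subsets of $L$.
Each countable subset of $Y$ lies in a compact subset of $Y$, so $Y$ is
countably compact. Since $Y$ is dense in $X$, we have
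$\delta_k(Y)\leq\tau$ and $\pi(Y\cap V)\leq\kappa$. Suppose that
$T\subset Y\cap V$ and $|T|<\kappa$. Then $T\subset\overline A$ for some
$A\subset L$ with $|A|<\kappa$. The set $\overline A$ includes no
non-empty open $W\subset V$, since otherwise $A\cap W$ would be dense in
$L\cap W$, whose density is $\kappa$. Hence $T$ is nowhere dense in $X$,
and so also in $Y$. Lemma \ref{key}, applied to the open subset
$Y\cap V$ of $Y$, now gives $\kappa\leq\delta_k(Y)\leq\tau$.
\end{proof}

\end{document}
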